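\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\M}{\mathcal M}

\title{Martin boundaries of Cantor Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the Martin boundary of the complement of a polynomial
Cantor Julia set need not be a Cantor set. Examples exist in every
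degree at least three, and in no smaller degree. As the degree grows,
arbitrarily many minimal Martin points can lie over one point of the
Julia set. The proof combines a reflection estimate at a critical
point with a recursion, along a Fibonacci nest, for Brownian motion
conditioned to reach infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a polynomial of degree $d\ge2$ whose Julia set $J$ is a
Cantor set, and let $\Omega=\Chat\setminus J$ be its basin of
infinity. Write $g$ for the Green function of $\Omega$ and
$G=g(\cdot,\infty)$. The \textbf{Martin boundary} of $\Omega$
consists of the locally uniform limits of $g(\cdot,z)/G(z)$ as $z$
tends to $J$. Such a limit is \textbf{minimal} if the only positive
harmonic functions below it are its multiples. Every positive harmonic
function in $\Omega$ is an integral of minimal ones~\cite{Martin}.
The limits obtained as $z\to x\in J$ form the \textbf{Martin fiber}
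$\M_x$. The Martin boundary coincides with $J$ exactly when every
fiber is a single point. We show that this can fail.

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $\ell<d$ be a positive even integer. There is a
real polynomial of degree $d$ whose Julia set $J$ is a Cantor set and
for which some Martin fiber contains at least $\ell$ minimal points.
The Martin boundary of $\Chat\setminus J$ is not totally disconnected,
and the points whose fiber is a nondegenerate continuum are dense
in $J$.
\end{theorem}

The topological counterpart of this question is the Branner--Hubbard
problem. The Julia set of a polynomial is a Cantor set if and only if
no component of the filled Julia set containing a critical point is
periodic. This is due to Branner and Hubbard~\cite{BH} for cubics, and
to Kozlovski and van Strien~\cite{KS} and Qiu and Yin~\cite{QY} in
general; see~\cite{FV} for a survey. In the cubic case, every point of
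$J$ is surrounded by disjoint annuli in $\Omega$ whose moduli have
infinite sum~\cite{BH}. By Theorem~\ref{thm:main} with $d=3$, this
divergence does not force the Martin fiber to be a point.

Positive harmonic functions near $J$ are well understood under
expansion hypotheses. Boundary Harnack inequalities were proved by
Carleson~\cite{Carleson} for self-similar Cantor sets and by Makarov
and Volberg~\cite{MV} for conformal Cantor repellers. Balogh and
Volberg~\cite{BVa,BVb} extended them to separated semihyperbolic
repellers, whose complements are uniformly John domains. Aikawa,
Lundh, and Mizutani~\cite{ALM} identified the Martin boundary of a
uniformly John domain with its boundary in the internal metric. None
of these results on Julia sets allows a recurrent critical point in
$J$. As far as we know, the general case had not been decided, although
we have not seen it stated as a formal conjecture. A quadratic Cantor
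Julia set contains no critical point, so the restriction $d\ge3$ is
necessary; see Proposition~\ref{prop:bounded}.

For Cantor sets without dynamics, nontrivial fibers are classical. If
the set lies in a line, each fiber contains one or two minimal points,
and there are two when the gaps near the point are sparse
enough~\cite{Benedicks,Ancona}. Our proof follows the same principle:
we show that Brownian paths issuing from near a critical point rarely
meet certain real gaps. However, our Julia sets do not lie in a line,
and we have no control over the sizes of their gaps. All estimates are
obtained from the functional equation of the Green function.

We work with real polynomials whose critical point has Fibonacci
combinatorics, as in~\cite{BH} and~\cite{LM}. We condition Brownian
motion to tend to infinity; for other uses of Brownian motion on
basins of infinity, see~\cite{Lalley,Emerson}. Consider the time that
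a path spends near the real axis on one side of the critical point,
after it has visited the other side. By reflection, a passage through
the critical point reduces this quantity by a factor of two. On the
other hand, the return map sends the $m$th real block of the nest over
two earlier blocks. The two effects cancel, and we obtain only a
uniform bound.

To get decay, we use the fact that two branches of this recursion lead
to the same iterate of $f$ and to opposite sides of the critical
point. On one of these branches the path must cross the critical point
an extra time, and with definite probability it fails to do so. This
makes the recursion a strict contraction.

Section~\ref{sec:fibers} describes Martin fibers in terms of
quotients of harmonic functions and introduces the conditioned
process. Section~\ref{sec:potentials} contains estimates valid for
every real polynomial with a Cantor Julia set.
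Section~\ref{sec:nest} defines Fibonacci nests and derives the
recursion. Section~\ref{sec:decay} proves exponential decay and
Theorem~\ref{thm:main}. The polynomials are constructed in
Appendix~\ref{app:construction}.

\section{Puzzle pieces and Martin fibers}\label{sec:fibers}

Until the appendix, $f$ is a polynomial of degree $d\ge2$ with a
Cantor Julia set $J$. Fix a bounded Jordan domain $D\supset J$ with
smooth boundary such that $f^{-1}(\overline D)\subset D$ and
$\partial D$ contains no postcritical point. When $f$ is real, we take
$D$ symmetric about $\R$. Positive constants $C$ and $c$ may depend on
$f$, on $D$, and later on the nest, but not on the running indices.

\subsection{Martin fibers}

\begin{definition}
A \textbf{piece} of depth $n\ge0$ is a component of $f^{-n}(D)$. For
$x\in J$, the piece of depth $n$ containing $x$ is denoted by
$P_n(x)$. A function $H$ is \textbf{admissible} at $x$ if, for some
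piece $P\ni x$, it is harmonic in $P\cap\Omega$ and tends to zero at
every point of $P\cap J$.
\end{definition}

Pieces are Jordan domains with boundary in $\Omega$, and $f$ maps a
piece of depth $n\ge1$ properly onto a piece of depth $n-1$. Since $J$
is a Cantor set, $P_n(x)$ shrinks to $x$. Since $G\circ f=dG$, we have
$G\le Cd^{-n}$ on a piece of depth $n$ and $G\ge cd^{-n}$ on its
boundary. Every point of $J$ is regular for the Dirichlet problem.

Put $K(w,z)=g(w,z)/G(z)$. For the Martin compactification and the
integral representation we refer to~\cite[Chapter~8]{AG}.

\begin{lemma}\label{lem:fibers}
Let $x\in J$.
\begin{enumerate}
\item If $H$ is admissible at $x$, there is a signed measure $\mu$
with compact support in $\Omega$ such that
$H(z)/G(z)=\int K(w,z)\,d\mu(w)$ for $z\in\Omega$ near $x$.
\item The fiber $\M_x$ is compact and connected. It is a single point
if and only if $H/G$ has a limit at $x$ for every admissible $H$.
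\item Every element of $\M_x$ is an integral of minimal functions
belonging to $\M_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\chi$ be smooth, compactly supported in $P$, and equal
to one near the compact set $P\cap J$. The function $\chi H$ is
continuous on the sphere and vanishes on $J$. Its Laplacian has
compact support in $\Omega$. By the maximum principle, $\chi H$ is the
Green potential of $\mu=-\Delta(\chi H)/2\pi$.

For (2), the set $P_n(x)\cap\Omega$ is connected, and $\M_x$ is the
decreasing intersection of the closures of these sets in the Martin
compactification. If $\M_x$ is a point, then $H/G$ has a limit by (1).
For the converse, take $H=g(w,\cdot)$.

For (3), let $P$ be a piece and $h\in\M_y$ with $y\notin P$. Since
$h(\infty)=1$, Harnack's inequality bounds $h$ on $\partial P$ by a
constant depending only on $P$. The maximum principle, applied to
kernels converging to $h$, gives
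\begin{equation}\label{eq:vanish}
 h\le C_PG\quad\text{in }P\cap\Omega.
\end{equation}
Now let $h\in\M_x$, and let $P$ be a piece not containing $x$. Let
$h_P$ be the part of the Martin integral of $h$ carried by the fibers
over $P\cap J$. Then $h_P\le h\le C_PG$ in $P$. Integrating
\eqref{eq:vanish} gives a similar bound for $h_P$ in every other piece
of the same depth. Thus $h_P$ is harmonic in $\Omega$ and vanishes on
$J$, so $h_P=0$. Countably many such pieces cover $J\setminus\{x\}$.
\end{proof}

The next proposition is the usual Harnack argument. We include it to
show that recurrence is needed in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:bounded}
If $\liminf_n\deg\bigl(f^n:P_n(x)\to D\bigr)<\infty$, then $\M_x$ is a
point. In particular, the Martin boundary is $J$ if no critical point
in $J$ is recurrent.
\end{proposition}

\begin{proof}
Let $A\subset\Omega$ be an annular neighborhood of $\partial D$
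containing no postcritical point. For infinitely many $n$, the
component $A_n$ of $f^{-n}(A)$ containing $\partial P_n(x)$ covers $A$
with bounded degree. Hence there is $C>1$ such that, for these $n$,
every positive harmonic function in $A_n$ varies by a factor of at
most $C$ on $\partial P_n(x)$.

Let $H$ be admissible at $x$. For large $k$, the maximum principle
shows that $H/G$ is bounded in $P_k(x)\cap\Omega$. Let $m_k$ and $M_k$
be its infimum and supremum there. Choose $n$ as above with
$A_n\subset P_k(x)$. At a given point of $\partial P_n(x)$, one of the
nonnegative harmonic functions $H-m_kG$ and $M_kG-H$ is at least
$(M_k-m_k)G/2$. It is then at least $(M_k-m_k)G/(2C^2)$ on
$\partial P_n(x)$, and hence in $P_n(x)\cap\Omega$. Thus
\[
 M_n-m_n\le\bigl(1-1/(2C^2)\bigr)(M_k-m_k).
\]
It follows that $H/G$ has a limit at $x$, and
Lemma~\ref{lem:fibers}(2) applies.

If no critical point in $J$ is recurrent, there is $k$ such that no
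critical point $c\in J$ returns to $P_k(c)$. Then each of them lies in
at most one forward image of $P_n(x)$ of depth at least $k$. The
degrees are therefore bounded.
\end{proof}

\subsection{The conditioned process}

Let $Z$ be planar Brownian motion killed on $J$ and conditioned to
tend to infinity, that is, its Doob transform by $G$; see~\cite{Doob}.
We write $\PP_z$ and $\EE_z$ for its law and expectation when it
starts at $z\in\mathbb C\setminus J$. It is a strong Markov process
with continuous paths that never meets $J$. Its exit distribution from
a piece $P$ is $G(\zeta)\,\omega(z,d\zeta)/G(z)$, where $\omega$ is
harmonic measure in $P\cap\Omega$. For a closed set $E$, put
$T_E=\inf\{t\ge0:Z_t\in E\}$. A function evaluated at $Z_T$ is taken
to be zero when $T=\infty$.

We use two consequences of conformal invariance. First, $f(Z)$ is a
time change of the process started at $f(z)$, because
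$f^{-1}(J)=J$ and $G\circ f=dG$. Second, up to a time change, the
process stopped on leaving a piece is invariant under every
anticonformal self-map of that piece which preserves $G$. Finally,
since $f:\Omega\to\Omega$ is proper,
\begin{equation}\label{eq:green}
 \sum_{f(x)=x'}g(z,x)=g(f(z),x'),
\end{equation}
where preimages are counted with multiplicity.

\section{Potentials of real sets}\label{sec:potentials}

From now on $f$ is real. We attach to each real set a potential that
measures the time spent near it by $Z$, and we compare these
potentials under iteration.

For a bounded Borel set $X\subset\R$, define
\[
 u_X(z)=\frac1{G(z)}\int_{X\cap\Omega}g(z,x)\,|G'(x)|\,dx,
\]
where $G'$ is the derivative of $G$ along $\R$. For an open set
$O\subset\mathbb C$, let $u_X[O]$ be the same integral with the Green
function $g_O$ of $O\cap\Omega$ in place of $g$. Here $g_O(z,x)=0$
unless $z$ and $x$ lie in the same component of $O\cap\Omega$. If
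$\tau$ is the exit time from $O$, then
\begin{equation}\label{eq:split}
 u_X(z)=\EE_z\,u_X(Z_\tau)+u_X[O](z).
\end{equation}
The process $u_X(Z_t)$ is a nonnegative supermartingale. Moreover, if
$X$ is contained in a closed disk or in the closure of a piece, then
\eqref{eq:split} bounds $u_X$ outside this set by its supremum on the
boundary.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item $u_X\le u_{f(X)}\circ f$.
\item If $P'\subset P$ are pieces whose depths differ by $k\ge1$ and
$X\subset P'$, then $u_X\le Cd^{-k}$ outside $P$.
\item If $E$ is closed and disjoint from $\overline X$, then $u_X$ is
bounded on $E\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), change variables by $x'=f(x)$ on each interval of
monotonicity, and use $G\circ f=dG$ and \eqref{eq:green}.

For (2), it suffices to bound $u_X$ on $\partial P$. By (1) we may
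assume that $P=D$. The maximum principle in $f^{-1}(D)$ gives
$g(z,x)\le CG(x)$ for $z\in\partial D$ and $x\in f^{-1}(D)$. For large
$y$, the equation $G=y$ has exactly two real solutions. Applying an
iterate of $f$, we see that it has at most $C/y$ real solutions when
$0<y\le\sup_DG$. Hence, for $z\in\partial D$,
\[
 u_X(z)\le C\int_{\R\cap\{G\le Cd^{-k}\}}G\,|G'|\,dx
 \le C\int_0^{Cd^{-k}}y\cdot\frac Cy\,dy\le Cd^{-k}.
\]

For (3), each point of $\overline X$ has a neighborhood $N$ such that
$u_{N\cap\R}$ is bounded on $E\cap\Omega$. For a point of $J$ this
follows from (2). For a point of $\Omega$, take a small disk $N$ and
bound the potential on the boundary of a slightly larger disk. Now use
compactness.
\end{proof}

\begin{definition}
Let $y\in J\cap\R$, and suppose that $X$ lies on one side of $y$. Let
$E$ be the closed half-line starting at $y$ on the other side. The
\textbf{crossing potential} of $X$ relative to $y$ is
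\[
 u^y_X(z)=\EE_z\,u_X(Z_{T_E}).
\]
\end{definition}

Thus $u_X^y$ counts only the time spent near $X$ after a visit to the
other side of $y$. It is additive in $X$, it is at most $u_X$, and
$u_X^y(Z_t)$ is a supermartingale. It equals $u_X$ on $E\cap\Omega$,
and its supremum is its supremum over $E\cap\Omega$. This supremum is
finite when $y\notin\overline X$, by Lemma~\ref{lem:basic}(3).
Furthermore,
\begin{equation}\label{eq:monotone}
 u^{y'}_X\le u^y_X\quad\text{if $y$ lies between $y'$ and $X$.}
\end{equation}

\begin{lemma}\label{lem:transport}
Let $F$ be an iterate of $f$. Let $I$ be a real interval with endpoint
$y\in J$, $y\notin I$, such that $F\ne F(y)$ on $I$. Then, for
$X\subset I$,
\[
 u_X^y\le u_{F(X)}^{F(y)}\circ F.
\]
\end{lemma}

\begin{proof}
The interval $F(I)$ lies on one side of $F(y)$. Let $E$ and $E'$ be
the closed half-lines at $y$ and $F(y)$ opposite to $I$ and $F(I)$,
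respectively. Let $O$ be the component of
$\mathbb C\setminus F^{-1}(E')$ containing $I$. Every component of
$F^{-1}(E')$ is unbounded, so $O$ is simply connected. It is also
symmetric about $\R$, so $O\cap\R$ is an interval. Since $y\notin O$,
we obtain $O\cap E=\varnothing$.

Let $T$ be the hitting time of $F^{-1}(E')$. By \eqref{eq:split},
$u_X(z)=\EE_zu_X(Z_T)$ for $z\notin O$, and in particular for
$z\in E$. The strong Markov property and Lemma~\ref{lem:basic}(1) now
give, for every $z$,
\[
 u_X^y(z)\le\EE_z\,u_X(Z_T)\le\EE_z\,u_{F(X)}(F(Z_T))
 =u_{F(X)}^{F(y)}(F(z)).\qedhere
\]
\end{proof}

Crossing potentials also control numbers of crossings. Let $P$ be a
piece containing $y\in J\cap\R$, let $X$ be one of the two components
of $(P\cap\R)\setminus\{y\}$, and let $E$ be the closed half-line
opposite to $X$. Put $\alpha_1=T_E$. Let $\beta_i$ be the first time
after $\alpha_i$ at which $Z$ meets $\overline X$, and let
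$\alpha_{i+1}$ be the first time after $\beta_i$ at which it meets
$E$.

\begin{lemma}\label{lem:count}
There is $k_0$ with the following property. Let $P'\ni y$ be a piece
whose depth exceeds that of $P$ by at least $k_0$, and let $\tau$ be
the exit time from $P'$. Then
\[
 \EE_z\#\{i:\beta_i<\tau\}\le Cu_X^y(z).
\]
\end{lemma}

\begin{proof}
Choose $a>0$ such that $\{0<G\le2a\}$ contains no postcritical point.
The set $S=\{x\in\R:a/d\le G(x)\le a\}$ is compact. Choose $r>0$ such
that $G(x)/2<G<2G(x)$ on the closure of the disk $\Delta_x$ of radius
$r$ about each $x\in S$. Since $G$ is not constant on any real
interval in $\Omega$, the function $u_{\Delta_x\cap\R}[\Delta_x](x)$
is positive and continuous on $S$. It is therefore at least some
$c>0$.

For real $x$ with $0<G(x)<a/d$, take the least $n$ with $f^n(x)\in S$.
Let $\Delta_x$ be the component of $f^{-n}(\Delta_{f^n(x)})$
containing $x$. The map $f^n$ is real and conformal on $\Delta_x$.
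Hence $\Delta_x\cap\R$ is an interval in $\Omega$, $G<2G(x)$ on
$\Delta_x$, and the same lower bound $c$ holds.

For large $k_0$ we have $G\le a$ on $P'$ and
$2\sup_{P'}G<\inf_{\partial P}G$. Thus, for $x\in X\cap P'\cap\Omega$,
the disk $\Delta_x$ lies in $P$ and $\Delta_x\cap\R\subset X$. In
particular, $\Delta_x$ misses $E$. On the event $\beta_i<\tau$, apply
\eqref{eq:split} to $\Delta_x$ with $x=Z_{\beta_i}$. The process
leaves this disk no later than $\alpha_{i+1}$, so
\[
 \EE_z\,u_X(Z_{\alpha_{i+1}})
 \le\EE_z\,u_X(Z_{\alpha_i})-c\,\PP_z(\beta_i<\tau).
\]
Sum over $i$ and note that $\EE_zu_X(Z_{\alpha_1})=u_X^y(z)$.
\end{proof}

\section{Fibonacci nests}\label{sec:nest}

We now describe the combinatorics of our examples. We then prove the
reflection estimate and derive a linear recursion for crossing
potentials.

\subsection{The nest and its real blocks}

The following is the two-branch form of Fibonacci combinatorics;
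compare~\cite{LM}.

\begin{definition}\label{def:nest}
Suppose that $0\in J$ is a critical point of even local degree $\ell$.
A \textbf{Fibonacci nest} about $0$ consists of pieces $U_m,V_m$ and
positive integers $t_m$, for $m\ge0$, with $t_{m+1}=t_m+t_{m-1}$ for
$m\ge1$. Writing $F_m=f^{t_m}$, $w_m=F_m(0)$, and $I_m=U_m\cap\R$, we
require the following for $m\ge2$.
\begin{itemize}
\item[(F1)] $0\in U_m$ and $w_m\in V_m$. The closures of $U_m$ and
$V_m$ are disjoint and lie in $U_{m-1}$.
\item[(F2)] $F_m$ maps $U_m$ onto $U_{m-2}$ with degree $\ell$, and
$F_m(U_{m+1})=V_m$. The map $F_{m-1}:V_m\to U_{m-1}$ is conformal.
\item[(F3)] $F_m(I_m)\setminus\{w_m\}$ lies on the same side of $w_m$
as $0$.
\end{itemize}
\end{definition}

Fix such a nest. In the rest of this section and the next, $m$ is
sufficiently large. Put $v=f(0)$, and let $s_m\in\{+,-\}$ be the sign
of $w_m$. The pieces $U_m$ and $V_m$ are symmetric about $\R$, so they
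meet $\R$ in intervals.

If $n_m$ is the depth of $U_m$, then $n_m=n_{m-2}+t_m$. Hence
\[
 n_{m+1}-n_m=(n_{m-1}-n_{m-2})+t_{m-1}\ge t_{m-1}\ge m-2.
\]
In particular, $\bigcap_mU_m=\{0\}$, and Lemma~\ref{lem:basic}(2)
gives
\begin{equation}\label{eq:far}
 u_{I_m}\le C2^{-m}\quad\text{outside }U_{m-1}.
\end{equation}

By (F2) and (F3), $F_m$ maps each half of $I_m$ monotonically onto the
interval from $w_m$ to the endpoint of $I_{m-2}$ of sign $-s_m$. For
$s\in\{+,-\}$, the \textbf{block} $B_m^s$ is the part of
$I_m\setminus I_{m+1}$ of sign $s$. Let $L_m$ be the union of $I_m$
and the gap between $I_m$ and $V_m\cap\R$. Since $F_m(U_{m+1})=V_m$,
the map $F_m$ sends $B_m^s$ onto the union of $L_m$,
$B_{m-1}^{-s_m}$, and $B_{m-2}^{-s_m}$. Accordingly, we write
$B_m^s=N_m^s\cup R_m^s$, where
\begin{equation}\label{eq:blocks}
 F_m(N_m^s)=L_m,\qquad
 F_m(R_m^s)=B_{m-1}^{-s_m}\cup B_{m-2}^{-s_m}.
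\end{equation}
Endpoints of intervals do not affect the potentials and are ignored in
such identities. The images under $f$ of $B_m^s$, $N_m^s$, and $R_m^s$
do not depend on $s$. We denote them by $fB_m$, $fN_m$, and $fR_m$.

\begin{lemma}\label{lem:real}
The following statements hold.
\begin{enumerate}
\item $s_{m+1}=-s_{m-1}$.
\item $F_{m-1}(L_m)\subset N_{m-2}^{s_{m-1}}$.
\item $F_{m-1}\ne F_{m-1}(w_m)$ on the open interval from $w_m$ to the
far endpoint of $I_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $F_m$ maps real points near $0$ into the interval between
$w_m$ and $0$. The map $F_{m-1}$ is monotone on this interval and
sends its endpoints to $w_{m+1}$ and $w_{m-1}$. Thus
$F_{m+1}=F_{m-1}\circ F_m$ maps real points near $0$ to the side of
$w_{m+1}$ containing $w_{m-1}$. By (F3), this side also contains $0$.
Since $0,w_{m+1}\in I_{m-1}$ and $w_{m-1}\notin I_{m-1}$, the point
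$0$ lies between $w_{m+1}$ and $w_{m-1}$.

For (2), follow the half of $I_{m-1}$ that contains $V_m\cap\R$. Its
image under $F_{m-1}$ starts at $w_{m-1}$, moves monotonically toward
$0$, and enters $I_{m-1}$ when the point enters $V_m$. The two halves
of $I_m$ have the same image. Hence $F_{m-1}(L_m)$ is contained in the
segment between $w_{m-1}$ and $I_{m-1}$. This segment lies in
$B_{m-2}^{s_{m-1}}$. The map $F_{m-2}$ is monotone on it, and
$F_{m-2}(w_{m-1})=w_m\in I_{m-2}$. Its image therefore lies in
$L_{m-2}$.

For (3), $F_{m-1}$ is injective between $0$ and $w_m$. On $I_m$ its
values lie in $V_{m-1}$, whereas $F_{m-1}(w_m)=w_{m+1}\in U_{m-1}$.
\end{proof}

\subsection{The reflection estimate}

Put $Q=U_2$. The map $f:Q\to f(Q)$ has degree $\ell$, and $0$ is its
only critical point. In real conformal coordinates identifying $Q$ and
$f(Q)$ with the unit disk, it is $\xi\mapsto\xi^\ell$. Let $E_v$ be
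the closed half-line at $v$ opposite to $f(I_2)\setminus\{v\}$.

The set $f^{-1}(\R)\cap Q$ consists of $2\ell$ arcs from $0$ to
$\partial Q$. The $\ell$ arcs mapped into $E_v$ are the \textbf{outer
legs}. They alternate with the $\ell$ \textbf{inner legs}, two of
which are the halves of $I_2$. Reflection in a leg, taken in the
coordinate $\xi$, is an anticonformal involution $r$ of $Q$ with
$f\circ r=\overline f$. It preserves $G$ and each $U_m$, and it
permutes the inner legs.

\begin{lemma}\label{lem:reflection}
If $X$ is contained in one half of $I_m\setminus\{0\}$, then
\[
 u_X^0\le\tfrac12\,u_{f(X)}^v\circ f+C2^{-m}.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\Omega$ lie on an outer leg, and let $r$ be reflection in
this leg. For $x\in X$ we have $r(x)\ne x$, $f(r(x))=f(x)$, and
$g_Q(\zeta,r(x))=g_Q(\zeta,x)$. By \eqref{eq:green},
$2g_Q(\zeta,x)\le g(f(\zeta),f(x))$. Hence
\[
 u_X[Q](\zeta)\le\tfrac12\,u_{f(X)}(f(\zeta)).
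\]

Let $z\in\Omega$ be real and on the side of $0$ opposite to $X$. If
$z\in Q$, the outer legs separate $z$ from $X$ in $Q$. Before $Z$
leaves $Q$, its first visit to an outer leg is the first visit of
$f(Z)$ to $E_v$. Stopping at this visit gives
$u_X[Q](z)\le\frac12u_{f(X)}^v(f(z))$. If $z\notin Q$, then
$u_X[Q](z)=0$. In both cases, \eqref{eq:split} and \eqref{eq:far}
yield
\[
 u_X(z)\le\tfrac12\,u_{f(X)}^v(f(z))+C2^{-m}.
\]
This proves the lemma on the half-line opposite to $X$. The
right-hand side is a supermartingale along $Z$, so the inequality for
$u_X^0$ follows at every point.
\end{proof}

\subsection{The recursion}

Set
\[
 b_m^s=u^0_{B_m^s},\qquad Y_m=\max_s\sup b_m^s,\qquad
 A_m=\sup u^v_{fB_m}.
\]
The numbers $Y_m$ and $A_m$ are finite by Lemma~\ref{lem:basic}(3).

\begin{proposition}\label{prop:recursion}
For each sign $s$ and every $z$,
\begin{align}
 b_m^s(z)&\le\tfrac12\,b_{m-1}^{-s_m}(F_m(z))
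 +\tfrac12\,b_{m-2}^{-s_m}(F_m(z))+C2^{-m/2},\label{eq:recursion}\\
 A_m&\le Y_{m-1}+Y_{m-2}+C2^{-m/2}.\label{eq:A}
\end{align}
The sequences $Y_m$ and $A_m$ are bounded.
\end{proposition}

\begin{proof}
Put $F=f^{t_m-1}$. Then $F(v)=w_m$, and $F\ne w_m$ on
$f(I_m)\setminus\{v\}$. Thus Lemma~\ref{lem:transport} applies to $F$
with $y=v$.

We first estimate $e_m=\sup u^v_{fN_m}$, which is finite. Apply
Lemma~\ref{lem:transport} to $F$, and then to $F_{m-1}$ with $y=w_m$.
The second application is allowed by Lemma~\ref{lem:real}(3). With
$N=N_{m-2}^{s_{m-1}}$, Lemma~\ref{lem:real}(2) gives
\[
 e_m\le\sup u^{w_m}_{L_m}\le\sup u^{w_{m+1}}_N.
\]
By Lemma~\ref{lem:real}(1), the point $0$ lies between $w_{m+1}$ and
$N$. Hence \eqref{eq:monotone} and Lemma~\ref{lem:reflection} give
\[
 e_m\le\sup u^0_N\le\tfrac12e_{m-2}+C2^{-m}.
\]
It follows that $e_m\le C2^{-m/2}$.

Next, $0$ lies between $w_m$ and $F(fR_m)$. By \eqref{eq:blocks},
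Lemma~\ref{lem:transport}, and \eqref{eq:monotone},
\[
 u^v_{fB_m}\le u^v_{fR_m}+e_m
 \le\bigl(b_{m-1}^{-s_m}+b_{m-2}^{-s_m}\bigr)\circ F+C2^{-m/2}.
\]
This proves \eqref{eq:A}. Combined with Lemma~\ref{lem:reflection}, it
proves \eqref{eq:recursion}. By \eqref{eq:recursion}, the quantity
$\max\{Y_m,Y_{m-1}\}$ increases by at most $C2^{-m/2}$ at each step.
Therefore $Y_m$ is bounded, and so is $A_m$.
\end{proof}

\section{Exponential decay}\label{sec:decay}

The coefficients in \eqref{eq:recursion} sum to one. In this section
we gain a definite factor on one branch of the iterated recursion. We
then show that paths starting on different outer legs stay in
different sectors with high probability.

\subsection{The cost of an extra crossing}

\begin{lemma}\label{lem:gain}
There is $\theta<1$ such that, for all large $m$ and every real
$z\in\Omega\setminus I_{m+5}$ of sign $s$,
\[
 b_m^s(z)\le\theta Y_m+C2^{-m}.
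\]
\end{lemma}

\begin{proof}
Let $T$ be the hitting time of the real half-line of sign $-s$, and
let $\tau$ be the exit time from $U_{m-1}$. On the event $T<\tau$ we
have $u_{B_m^s}(Z_T)\le Y_m$. The remaining paths contribute at most
$\EE_zu_{B_m^s}(Z_\tau)\le C2^{-m}$ to $b_m^s(z)$, by \eqref{eq:far}.
Thus it suffices to bound $\PP_z(T<\tau)$ away from one. We may assume
that $z\in I_{m-1}$.

Let $\alpha_1<\beta_1<\alpha_2<\cdots$ be the alternating times of
visits to outer and inner legs before $\tau$. Let $k$ be the number of
the times $\beta_i$. These are the crossings counted in
Lemma~\ref{lem:count} for the process $f(Z)$, with $y=v$,
$P=f(U_{m-2})$, and $P'=f(U_{m-1})$. Hence
\[
 \EE_zk\le C\Bigl(\,\sum_{i=m-2}^{m+5}A_i
 +u_{f(I_{m+6})}(f(z))\Bigr).
\]
The sum is bounded by Proposition~\ref{prop:recursion}. Since
$z\in U_{m-1}\setminus U_{m+5}$, we have $f(z)\notin f(U_{m+5})$. The
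last term is therefore bounded by Lemma~\ref{lem:basic}(2). Thus
$\EE_zk\le C_0$, with $C_0$ independent of $m$ and $z$.

The outer leg visited at time $\alpha_i$ has two neighboring inner
legs, and $Z$ has just come from one of them. For $i\le k$, put
$\epsilon_i=1$ if $Z$ returns to that leg at time $\beta_i$, and
$\epsilon_i=-1$ otherwise. Reflect the part of the path after
$\alpha_i$ in the outer leg visited at that time. By the strong Markov
property, this preserves the law of the stopped path up to a time
change. It preserves $k$, reverses $\epsilon_i$, and leaves the other
signs unchanged. Hence, given $k$, the signs are independent and
uniformly distributed.

If all signs equal $1$, the path meets no inner leg before $\tau$
except the one on which it started. By Jensen's inequality,
\[
 \PP_z(T\ge\tau)\ge\EE_z2^{-k}\ge2^{-C_0}.
\]
Take $\theta=1-2^{-C_0}$.
\end{proof}

\begin{proposition}\label{prop:decay}
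There is $\rho<1$ such that $Y_m\le C\rho^m$ and $A_m\le C\rho^m$.
\end{proposition}

\begin{proof}
Recall that $Y_m$ is a supremum over real points. Fix a sign $s$ and a
real point $z\in\Omega$. We apply \eqref{eq:recursion} repeatedly to
$b_m^s(z)$. Each application replaces a term by the average of two
terms of smaller index. Call a term $b_j^\sigma(x)$ \emph{favorable}
if $x$ has sign $\sigma$ and $x\notin I_{j+5}$.

\emph{Two branches with the same iterate.}
Expand along the two sequences of indices
\[
 m\to m-1\to m-2
 \qquad\text{and}\qquad
 m\to m-2\to m-3\to m-4.
\]
The corresponding iterates agree:
\[
 F_{m-1}\circ F_m=F_{m-3}\circ F_{m-2}\circ F_m=F_{m+1}.
\]
With $z'=F_{m+1}(z)$, the expansion therefore contains the terms
\begin{equation}\label{eq:pair}
 \tfrac14\,b_{m-2}^{-s_{m-1}}(z')
 \qquad\text{and}\qquad
 \tfrac18\,b_{m-4}^{-s_{m-3}}(z').
\end{equation}
Their signs are opposite, by Lemma~\ref{lem:real}(1). If
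$z'\notin I_{m+1}$, one of them is favorable.

\emph{The case $z'\in I_{m+1}$.}
Apply the same expansion to the first term in \eqref{eq:pair}, with
$m-2$ in place of $m$. The new point is $z''=F_{m-1}(z')$. It lies in
$F_{m-1}(U_m)=V_{m-1}$, and hence outside $I_{m-1}$. By the preceding
case, we again obtain a favorable term.

\emph{The contraction.}
In both cases, $b_m^s(z)$ is bounded by $C2^{-m/2}$ plus a convex
combination of terms with indices between $m-7$ and $m-1$. One of
these terms is favorable and has coefficient at least $1/32$. By
Lemma~\ref{lem:gain},
\[
 Y_m\le\kappa\max_{m-7\le j<m}Y_j+C2^{-m/2},
 \qquad \kappa=1-\frac{1-\theta}{32}<1.
\]
Choose $\rho\in(2^{-1/2},1)$ with $\kappa\rho^{-7}<1$. Induction gives
$Y_m\le C\rho^m$, and \eqref{eq:A} gives the bound for $A_m$.
\end{proof}

\subsection{The fiber over the critical point}

\begin{theorem}\label{thm:fibonacci}
Let $f$ be a real polynomial with a Cantor Julia set. Suppose that $f$
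has a Fibonacci nest about a critical point $0$ of even local degree
$\ell$. Then $\M_0$ contains at least $\ell$ minimal points. For every
$x\in\bigcup_{n\ge0}f^{-n}(0)$, the fiber $\M_x$ is a nondegenerate
continuum.
\end{theorem}

\begin{proof}
Let $z\in U_m\cap\Omega$ lie on an outer leg, so that $f(z)\in E_v$.
Apply Lemma~\ref{lem:count} to $f(Z)$ with $y=v$, $P=f(U_{m-1})$, and
$P'=f(U_m)$. The set $f(I_{m-1})\setminus\{v\}$ is the union of the
sets $fB_i$ with $i\ge m-1$. Hence
\[
 \PP_z(Z\text{ meets an inner leg before leaving }U_m)
 \le C\sum_{i\ge m-1}A_i.
\]
By Proposition~\ref{prop:decay}, we can fix $m$ so that the right-hand
side is at most $1/4$.

The inner legs cut $U_m$ into sectors $\Sigma_1,\ldots,\Sigma_\ell$,
each meeting exactly one outer leg. Let $\Phi_j(z)$ be the probability
that $Z$ leaves $U_m$ through $\partial U_m\cap\overline{\Sigma_j}$.
Then $\sum_j\Phi_j=1$, and $\Phi_j\ge3/4$ on the outer leg in
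$\Sigma_j$. The function $H_j=G\Phi_j$ is the integral of $G$ against
harmonic measure over this boundary arc. It is harmonic in
$U_m\cap\Omega$ and bounded by $G$, so it is admissible at $0$. Let
$\mu_j$ be the measure given by Lemma~\ref{lem:fibers}(1).

Since $J$ contains no arc, the outer leg in $\Sigma_i$ contains points
$z_{i,n}\in\Omega$ tending to $0$. Passing to a subsequence, assume
that $K(\cdot,z_{i,n})\to h_i\in\M_0$. The matrix
\[
 a_{ij}=\int h_i\,d\mu_j=\lim_{n\to\infty}\Phi_j(z_{i,n})
\]
has nonnegative entries, row sums equal to one, and diagonal entries
at least $3/4$. It is therefore invertible. Thus $h_1,\ldots,h_\ell$
are linearly independent. By Lemma~\ref{lem:fibers}(3), the fiber
$\M_0$ contains at least $\ell$ minimal points.

Finally, $\Phi_1$ has no limit at $0$. If $f^n(x)=0$, then
$H_1\circ f^n$ is admissible at $x$. Since $f^n$ is open, the quotient
$(H_1\circ f^n)/G=d^n\,\Phi_1\circ f^n$ has no limit at $x$. By
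Lemma~\ref{lem:fibers}(2), $\M_x$ is a nondegenerate continuum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:existence} provides a real polynomial of degree
$d$ satisfying the hypotheses of Theorem~\ref{thm:fibonacci}. The
iterated preimages of $0$ are dense in its Julia set.
\end{proof}

\begin{remark}
The functions $H_1$ and $G$ are positive and harmonic near $0$ and
vanish on $J$, but their quotient does not extend continuously to $0$.
Thus the continuity of such quotients, known for semihyperbolic Cantor
Julia sets, fails already for cubic polynomials.

We have not determined the exact number of minimal points in $\M_0$.
We also do not know whether a Martin fiber over a point of a Cantor
Julia set can contain infinitely many minimal points.
\end{remark}

\appendix
\section{Construction of the Fibonacci polynomials}
\label{app:construction}

We select the parameter by the standard method of nested intervals.
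To conclude that the Julia set is a Cantor set, we use the theorem of
\cite{KS,QY} stated in the introduction.

\begin{proposition}\label{prop:existence}
Let $\ell\ge2$ be even and let $d>\ell$. There is a real polynomial of
degree $d$ with a Cantor Julia set and a Fibonacci nest about a
critical point of local degree $\ell$.
\end{proposition}

\begin{proof}
\textit{Step 1. The family.}
Let $D=\{|z|<2\}$ and
\[
 f(z)=v-Az^\ell(1-z^{d-\ell}),\qquad v\in\Lambda_0=[0,3/2],
\]
where $A>0$ is large and fixed. Then $|f(z)|\ge2|z|$ for $|z|\ge2$.
The nonzero critical points satisfy $z^{d-\ell}=\ell/d$. Their images
lie outside $\overline D$, so they escape. Let $U_0$ and $V_0$ be the
components of $f^{-1}(D)$ containing $0$ and $1$. For large $A$, they
lie within distance $1/4$ of these points. The map $f:U_0\to D$ has
degree $\ell$, and $f:V_0\to D$ is conformal. Put $U_{-2}=U_{-1}=D$
and $t_{-1}=t_0=1$, and define $t_{m+1}=t_m+t_{m-1}$. We use the
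notation $F_m,w_m,I_m$ of Definition~\ref{def:nest}.

\textit{Step 2. The induction.}
We construct compact intervals $\Lambda_m$ with
$\Lambda_{m+1}\subset\operatorname{int}\Lambda_m$ and the following
properties.
\begin{itemize}
\item[(a)] For $v\in\Lambda_m$, the piece $V_m$ is defined, and
$V_m\cap\R$ is an interval of fixed sign $s_m$ with continuously
varying endpoints. At the two ends of $\Lambda_m$, the point $w_m$
lies on opposite sides of the closure of this interval.
\item[(b)] For $v\in\operatorname{int}\Lambda_m$, the piece $U_m\ni0$
is defined, and the endpoints of $I_m$ vary continuously. The closures
of $U_m$ and $V_m$ are disjoint and lie in $U_{m-1}$. The map
$F_m:U_m\to U_{m-2}$ has degree $\ell$, and
$F_{m-1}:V_m\to U_{m-1}$ is conformal. The derivative
$F_m^{(\ell)}(0)$ has sign $-s_m$.
\end{itemize}
These properties hold for $m=0$, with $s_0=+$.

Suppose that they hold for $m$. By (a), there is a compact interval
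$\Lambda_{m+1}\subset\operatorname{int}\Lambda_m$ such that
$w_m\in V_m$ in its interior, while at its two ends $w_m$ is at the
two different endpoints of $V_m\cap\R$. For $v\in\Lambda_{m+1}$, the
map $F_m$ sends each half of $I_m$ monotonically from $w_m$ to the
endpoint of $I_{m-2}$ of sign $-s_m$. The image therefore covers
$I_m$. Since $w_m\notin\overline{U_m}$, the piece $U_m$ has $\ell$
conformal preimages under $F_m$ inside $U_m$. Two of them meet $\R$,
one on each side of $0$.

The number $F_{m+1}^{(\ell)}(0)=F_{m-1}'(w_m)\,F_m^{(\ell)}(0)$ does
not vanish on $\Lambda_{m+1}$. Denote its sign by $-s_{m+1}$, and let
$V_{m+1}$ be the preimage on the side $s_{m+1}$. For
$v\in\operatorname{int}\Lambda_{m+1}$, let $U_{m+1}$ be the component
of $F_m^{-1}(V_m)$ containing $0$. Then $F_{m+1}=F_{m-1}\circ F_m$
maps $U_{m+1}$ onto $U_{m-1}$ with degree $\ell$. The closures of
$U_{m+1}$ and $V_{m+1}$ are disjoint and lie in $U_m$, because
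$\overline{V_m}$ and $\overline{U_m}$ are disjoint compact subsets of
$U_{m-2}$.

The endpoints of the new real intervals are simple preimages of
endpoints already constructed, so they vary continuously. At the two
ends of $\Lambda_{m+1}$, the point $w_{m+1}=F_{m-1}(w_m)$ is at the
two different endpoints of $I_{m-1}$. Since
$\overline{V_{m+1}}\subset U_{m-1}$, properties (a) and (b) hold for
$m+1$.

\textit{Step 3. The limit parameter.}
Take $v\in\bigcap_m\Lambda_m$. Properties (F1) and (F2) hold by
construction. Property (F3) holds because $w_m$ has sign $s_m$ and
$F_m^{(\ell)}(0)$ has sign $-s_m$. The point $0$ lies in pieces of
arbitrarily large depth, so its orbit stays in $D$. In particular,
$\partial D$ contains no postcritical point.

Let $K_0$ be the component of the filled Julia set containing $0$. It
is the only component containing a critical point, and it lies in
every $U_m$. If $f^p(K_0)=K_0$ for some $p\ge1$, then $0\in f^p(U_m)$
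for all $m$. For $t_m>p$, the degree of $F_m$ on $U_m$ would be at
least $\ell^2$, contrary to (b). Thus $K_0$ is not periodic.
By~\cite{KS,QY}, the Julia set is a Cantor set. It coincides with the
filled Julia set, and so it contains $0$.
\end{proof}

\end{document}
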